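\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the multilinear multiplier theorem]
{A Short Proof of the Multilinear Multiplier Theorem with Minimal Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos, Miyachi, Nguyen, and Tomita determined how much product-type
Sobolev regularity makes an $m$-linear Fourier multiplier bounded from
$H^{p_1}\times\cdots\times H^{p_m}$ to $L^p$, where $0<p_k\le\infty$ and
$1/p=1/p_1+\cdots+1/p_m>0$. We give a short proof of their theorem, including
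its optimality. Each dyadic piece of the operator is dominated pointwise by a
product of $m$ positive averages, taken against a weight built from the
marginals of the squared kernel. Linear Calder\'on--Zygmund theory then
controls the averages. The argument treats the whole range of exponents
directly, without atoms and without interpolation between multiplier estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ be the Fourier
transform. A bounded function $\sigma$ on $\R^n$ gives rise to the operator
$f\mapsto(\sigma\widehat f\,)^\vee$. By H\"ormander's theorem \cite{Hor}, this
operator is bounded on $L^p$, $1<p<\infty$, when the rescaled dyadic pieces of
$\sigma$ have $s>n/2$ derivatives in $L^2$, uniformly. Calder\'on and
Torchinsky \cite{CT} proved that $s>n/p-n/2$ derivatives suffice on the Hardy
space $H^p$, $0<p\le1$. As usual, we identify $H^p$ with $L^p$ for
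$1<p\le\infty$.

The $m$-linear operators, whose study goes back to Coifman and Meyer
\cite{CM}, are given by
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{\R^{mn}}\sigma(\xi)\,
\widehat{f_1}(\xi_1)\cdots\widehat{f_m}(\xi_m)\,
e^{2\pi ix\cdot(\xi_1+\cdots+\xi_m)}\,d\xi ,
\]
with $\sigma$ bounded on $\R^{mn}$ and $f_1,\dots,f_m$ Schwartz functions on
$\R^n$. Theorems of H\"ormander type for $T_\sigma$ were obtained by Tomita
\cite{Tom} and by Grafakos and Si \cite{GS}. Product-type Sobolev spaces were
used by Fujita and Tomita \cite{FT} and by Grafakos, Miyachi, and Tomita
\cite{GMT}. The optimal conditions in that scale were found by Miyachi and
Tomita \cite{MT} for $m=2$, by Grafakos and Nguyen \cite{GN} when every
$p_k\le1$, and by Grafakos, Miyachi, Nguyen, and Tomita \cite{GMNT} in general.
Later Park \cite{ParkEnd} showed that boundedness fails on the boundary of
their region, and Grafakos and Park \cite{GP} extended the theorem to Sobolev
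spaces based on $L^r$, $1<r\le2$.

The proofs in \cite{GMNT} and \cite{GP} both split the exponents into four
cases. They use a regularization of the symbol and atomic decompositions for
the indices $p_k\le1$, and they reach the remaining range $1<p_k<2$ (or
$1<p_k<r$) by complex interpolation in which the regularity varies. The purpose
of this paper is to give a direct proof that needs none of these steps.

To state the theorem, put $\jb{x}=(1+|x|^2)^{1/2}$ and, for $s_1,\dots,s_m>0$,
\[
\omega(z)=\jb{z_1}^{s_1}\cdots\jb{z_m}^{s_m},\qquad
\norm{g}_{W^{(s_1,\dots,s_m)}}=\norm{\omega\,\widehat g\,}_{L^2(\R^{mn})}.
\]
Fix a Schwartz function $\psi$ on $\R^{mn}$ such that $\widehat\psi$ vanishes
outside $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\Z}\widehat\psi(2^{-j}\xi)=1$ for
$\xi\ne0$, and let
\[
A(\sigma)=\sup_{j\in\Z}\big\Vert\sigma(2^j\cdot)\widehat\psi\,
\big\Vert_{W^{(s_1,\dots,s_m)}}.
\]

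\begin{thm}[{\cite[Theorem 1.1]{GMNT}}]\label{thm:main}
Let $0<p_1,\dots,p_m\le\infty$ and $0<p<\infty$ satisfy
$1/p=1/p_1+\cdots+1/p_m$. Assume that
\begin{equation}\label{eq:cond}
\min_k s_k>\frac n2,\qquad
\sum_{k\in J}\Big(\frac{s_k}n-\frac1{p_k}\Big)>-\frac12
\quad\text{for all }\ \emptyset\ne J\subset\{1,\dots,m\}.
\end{equation}
Then there is a constant $C$ such that
\begin{equation}\label{eq:bound}
\norm{T_\sigma(f_1,\dots,f_m)}_{L^p}\le C\,A(\sigma)\prod_{k=1}^m\norm{f_k}_{H^{p_k}}
\end{equation}
for all $\sigma$ with $A(\sigma)<\infty$ and all Schwartz functions
$f_k\in H^{p_k}$. Conversely, if $s_1,\dots,s_m>0$ and \eqref{eq:bound} holds
for all such $\sigma$ and $f_k$, then the inequalities \eqref{eq:cond} hold
with $\ge$ in place of $>$.
\end{thm}

The new step is a pointwise estimate. If $\sigma_j$ is the $j$th dyadic piece
of $\sigma$, then for functions $F_k$ with frequencies $O(2^j)$,
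\begin{equation}\label{eq:idea}
|T_{\sigma_j}(F_1,\dots,F_m)|\le C\,A(\sigma)
\prod_{k=1}^m\big(\nu_j*|F_k|^{t_k}\big)^{1/t_k},
\qquad t_k<\min(p_k,2).
\end{equation}
Here $1/t_k$ is close to $s_k/n+\theta_k/2$, where $\theta_k>0$ and
$\sum\theta_k=1$. The second condition in \eqref{eq:cond} says precisely that
the $\theta_k$ can be chosen to make $t_k<p_k$. The weight $\nu_j$ is adapted
to the symbol. Its mass may sit far from the origin, so the Hardy--Littlewood
maximal function is not a suitable majorant. However, the $\nu_j$ satisfy
H\"ormander's integral condition, and this is all we need.

\begin{rem}
Several ingredients come from earlier work.
\begin{enumerate}
\item Pointwise bounds like \eqref{eq:idea}, with a fixed radial weight and
exponents $t_k>1$, appear in \cite[Lemma 3.3]{GMT} and in \cite{GP}. The device
of distributing the $L^2$ norm of the kernel among the variables, with powers
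that sum to one, is used in \cite{GN,GMNT} to estimate $T_\sigma$ on atoms.
Lemma \ref{lem:dom} combines these two ideas and applies to arbitrary
band-limited functions.
\item Lemma \ref{lem:vv} is a standard application of \cite{BCP}, and its
maximal function case is essentially Z\'o's theorem \cite{Zo}. The shifted
maximal inequalities of \cite{ParkShift} are closely related.
\item The sets in Lemma \ref{lem:sets}, needed only if some $p_k=\infty$, follow
an idea of Frazier and Jawerth \cite{FJ}. It was applied to multilinear
multipliers in \cite{ParkEq,GP}.
\item The necessary conditions were first proved in \cite{MT,GN}. We include a
short verification that uses one family of nonnegative kernels.
\end{enumerate}
\end{rem}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $m$, $n$, the
exponents, and the fixed auxiliary functions; $X\approx Y$ means
$X\lesssim Y\lesssim X$. The \emph{spectrum} of a function is the support of its
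Fourier transform, and
$\norm{\{g_j\}}_{L^p(\ell^q)}=\big\Vert(\sum_j|g_j|^q)^{1/q}\big\Vert_{L^p}$,
with the usual change for $q=\infty$.

Section \ref{sec:prelim} collects the classical facts that we use. In Section
\ref{sec:main} we state three lemmas and prove Theorem \ref{thm:main}. The
lemmas are proved in Section \ref{sec:lemmas}. Section \ref{sec:Lr} shows that
the same argument gives the boundedness theorem of \cite{GP}.

\section{Preliminaries and classical results}\label{sec:prelim}

Fix a Schwartz function $\varphi$ on $\R^n$ with $\widehat\varphi(\xi)=1$ for
$|\xi|\le2$ and $\widehat\varphi(\xi)=0$ for $|\xi|\ge4$. The quasi-norm of
$H^p$ is
$\norm{f}_{H^p}=\norm{\sup_{t>0}|t^{-n}\varphi(\cdot/t)*f|}_{L^p}$;
see \cite{FS}. Choose an integer $L$ with $2^L\ge32m$, and set
\[
P_jf=\big(\widehat\varphi(2^{-j}\cdot)\widehat f\,\big)^\vee,\qquad
S_j=P_{j-L},\qquad \Delta_j=P_j-S_j .
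\]
The spectrum of $\Delta_jf$ lies in $\{|\xi|\le2^{j+2}\}$, and that of $S_jf$ in
$\{|\xi|\le2^j/(8m)\}$. Note that $\Delta_j$ is a sum of $L$ ordinary
Littlewood--Paley operators.

We quote two textbook theorems about linear operators. The first is the
Littlewood--Paley description of $H^p$; see \cite[5.2.4]{Tri} and
\cite[Section 2.2 and Lemma 7.5.2]{Gra}.

\begin{thm}\label{thm:LP}
Let $0<p<\infty$.
\begin{enumerate}
\item[(i)] $\norm{\{S_jf\}}_{L^p(\ell^\infty)}+\norm{\{\Delta_jf\}}_{L^p(\ell^2)}
\lesssim\norm f_{H^p}$.
\item[(ii)] Fix $D>1$. If $\{G_j\}$ is a finite family of bounded continuous
functions, and $G_j$ has spectrum in $\{D^{-1}2^j\le|\xi|\le D2^j\}$, then
\[
\Big\Vert\sum_jG_j\Big\Vert_{L^p}\le\Big\Vert\sum_jG_j\Big\Vert_{H^p}
\lesssim\norm{\{G_j\}}_{L^p(\ell^2)}.
\]
\end{enumerate}
\end{thm}

The second is the vector-valued Calder\'on--Zygmund theorem; see \cite{BCP} and
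\cite[Chapter V, Theorem 3.4]{GR}.

\begin{thm}\label{thm:CZ}
Let $X$ be a finite-dimensional normed space, and let $\mathcal K$ be an
integrable function on $\R^n$ whose values are linear operators on $X$. Suppose
that convolution with $\mathcal K$ has norm at most $M$ on $L^q(\R^n;X)$ for some
$1<q\le\infty$, and that
\[
\int_{|x|>2|y|}\norm{\mathcal K(x-y)-\mathcal K(x)}_{X\to X}\,dx\le M,\qquad y\ne0 .
\]
Then for $1<u<\infty$ its norm on $L^u(\R^n;X)$ is at most $C_{n,q,u}M$.
\end{thm}

For bounded $f$ we have $|S_jf|+|\Delta_jf|\lesssim\norm f_{L^\infty}$, and also
the familiar Carleson estimate
\begin{equation}\label{eq:carleson}
\sum_{j\ge l}\int_B|\Delta_jf|^2\lesssim|B|\norm f_{L^\infty}^2
\qquad\text{for balls $B$ of radius $2^{1-l}$}.
\end{equation}
Indeed, Plancherel's theorem handles $f\chi_{2B}$, and on $B$ we have
$|\Delta_j(f\chi_{(2B)^c})|\lesssim2^{l-j}\norm f_{L^\infty}$.

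Finally, we need a well-known property of band-limited functions (compare
\cite{Pee}). Let $\eta$ be a Schwartz function on $\R^n$ with $\eta(0)=1$ and
with spectrum in the unit ball.

\begin{lem}\label{lem:band}
Let $0<t\le2$, $\eps>0$, and $\rho(x)=\jb x^{-n-2\eps}$. If $F$ is a bounded
continuous function with spectrum in $\{|\xi|\le4\}$, then $g=|F|^t$ satisfies
\[
g\lesssim\rho*g,\qquad \norm{\rho g}_{L^\infty}\lesssim\norm{\rho g}_{L^1}.
\]
\end{lem}

\begin{proof}
Fix $x$. The function $G(y)=\eta(y)F(x-y)$ has spectrum in $\{|\xi|\le5\}$, so
\[
\norm G_{L^\infty}\le\Vert\widehat G\Vert_{L^1}\lesssim\norm G_{L^2}
\le\norm G_{L^\infty}^{1-t/2}\norm G_{L^t}^{t/2}.
\]
Hence $g(x)=|G(0)|^t\lesssim\norm G_{L^t}^t\lesssim\rho*g(x)$. The second
inequality follows from the first, because $\rho(x)\rho(x-y)\lesssim\rho(y)$.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

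\subsection{Exponents, weights, and key lemmas}\label{sub:setup}
Assume \eqref{eq:cond}. Taking $J=\{k:1/p_k>s_k/n\}$, if this set is nonempty,
we see that $\sum_k\max(1/p_k-s_k/n,0)<1/2$. So there are numbers $\theta_k>0$
with
\[
\sum_{k=1}^m\theta_k=1,\qquad \frac1{p_k}<\frac{s_k}n+\frac{\theta_k}2 .
\]
For $\eps>0$ define $b_k$ and $t_k$ by
\begin{equation}\label{eq:exp}
2s_k=\eps\theta_k+(n+2\eps)b_k,\qquad \frac2{t_k}=\theta_k+b_k .
\end{equation}
As $\eps\to0$, we have $b_k\to2s_k/n>1$ and $1/t_k\to s_k/n+\theta_k/2$. We fix
$\eps$ so small that
\begin{equation}\label{eq:small}
b_k>1,\qquad 0<t_k<\min(p_k,2),\qquad 1\le k\le m,
\end{equation}
and we put $\rho(x)=\jb x^{-n-2\eps}$.

Call a $C^1$ function $\nu$ on $\R^n$ an \emph{admissible weight} if
\[
\nu\ge\rho,\qquad|\nabla\nu|\le C_0\nu,\qquad\int\jb x^\eps\nu(x)\,dx\le C_0,
\]
where $C_0$ is a large constant depending only on $m$, $n$, and $\eps$. Call
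$\{\nu_j\}_{j\in\Z}$ an \emph{admissible sequence} if
$\nu_j=2^{jn}\nu^{(j)}(2^j\cdot)$, where the $\nu^{(j)}$ are admissible weights,
possibly all different. The definition immediately gives
\begin{gather}
\norm{\nu_j}_{L^1}\lesssim1,\qquad\norm{\nabla\nu_j}_{L^1}\lesssim2^j,\qquad
\int_{|y|>R}\nu_j(y)\,dy\lesssim(2^jR)^{-\eps}\quad(R>0),\label{eq:w1}\\
\nu_j(y)\gtrsim2^{jn}\quad\text{and}\quad\nu_j(x-y)\approx\nu_j(x)
\qquad(x\in\R^n,\ |y|\le2^{-j}).\label{eq:w2}
\end{gather}

The proof rests on the following three lemmas. Only the first is multilinear.

\begin{lem}\label{lem:dom}
Let $\norm{\omega K}_{L^2(\R^{mn})}\le1$. Then there is an admissible weight
$\nu$ such that
\[
\int_{\R^{mn}}|K(z)|\prod_{k=1}^m|F_k(z_k)|\,dz
\lesssim\prod_{k=1}^m\Big(\int_{\R^n}|F_k|^{t_k}\nu\Big)^{1/t_k}
\]
for all bounded continuous $F_1,\dots,F_m$ with spectra in $\{|\xi|\le4\}$.
\end{lem}

\begin{lem}\label{lem:vv}
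Let $\{\nu_j\}$ be an admissible sequence, $1<u<\infty$, and $1<q\le\infty$.
Then for all measurable $g_j\ge0$,
\[
\norm{\{\nu_j*g_j\}}_{L^u(\ell^q)}\lesssim\norm{\{g_j\}}_{L^u(\ell^q)}.
\]
\end{lem}

\begin{lem}\label{lem:sets}
Let $\{\nu_j\}$ be an admissible sequence and $\norm f_{L^\infty}\lesssim1$. Then
there are measurable sets $E_j\subset\R^n$ such that
$|B\setminus E_j|\le|B|/(2m)$ for every ball $B$ of radius $2^{-j}$, and
\[
\sum_{j\in\Z}\chi_{E_j}\cdot\big(\nu_j*|\Delta_jf|^2\big)\lesssim1 .
\]
\end{lem}

\subsection{The first part: boundedness}\label{sub:suff}
By homogeneity we may assume that $A(\sigma)=1$ and $\norm{f_k}_{H^{p_k}}=1$ for
all $k$. Let
\[
\sigma_j=\sigma\,\widehat\psi(2^{-j}\cdot),\qquad
K_j=\big(\sigma(2^j\cdot)\widehat\psi\,\big)^\vee .
\]
Then $\norm{\omega K_j}_{L^2}\le1$. In particular $K_j\in L^1$, and
\begin{equation}\label{eq:kernel}
T_{\sigma_j}(F_1,\dots,F_m)(x)=\int_{\R^{mn}}K_j(z)\prod_{k=1}^mF_k(x-2^{-j}z_k)\,dz .
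\end{equation}
Apply Lemma \ref{lem:dom} to each $K_j$ and to the functions
$F_k(x-2^{-j}\cdot)$. We obtain an admissible sequence $\{\nu_j\}$ such that
\begin{equation}\label{eq:pointwise}
|T_{\sigma_j}(F_1,\dots,F_m)|\lesssim\prod_{k=1}^m\big(\nu_j*|F_k|^{t_k}\big)^{1/t_k}
\end{equation}
whenever the $F_k$ have spectra in $\{|\xi|\le2^{j+2}\}$.

\smallskip
\emph{Step 1: separating high and low frequencies.}
On the support of $\sigma_j$ we have $2^{j-1}\le|\xi|\le2^{j+1}$, so replacing
each $f_k$ by $P_jf_k=\Delta_jf_k+S_jf_k$ does not change
$T_{\sigma_j}(f_1,\dots,f_m)$. Therefore
\[
T_{\sigma_j}(f_1,\dots,f_m)=\sum_{I\subset\{1,\dots,m\}}G_j^I,\qquad
G^I_j=T_{\sigma_j}(F^I_{1,j},\dots,F^I_{m,j}),
\]
where $F^I_{k,j}=\Delta_jf_k$ for $k\in I$ and $F^I_{k,j}=S_jf_k$ for $k\notin I$.
The frequencies $\xi$ that contribute to $G^I_j$ satisfy
$\sum_{k\notin I}|\xi_k|\le2^{j-3}$. Hence $G_j^\emptyset=0$. If $I=\{k\}$, they
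also satisfy $|\xi_k|\ge2^{j-1}-2^{j-3}$, and so $G^I_j$ has spectrum in
$\{2^{j-2}\le|\xi|\le2^{j+2}\}$.

Fix $I\ne\emptyset$ and put $q=2/|I|$. For every $N$,
\begin{equation}\label{eq:sum}
\Big\Vert\sum_{|j|\le N}G_j^I\Big\Vert_{L^p}\lesssim\norm{\{G_j^I\}}_{L^p(\ell^q)}.
\end{equation}
This is Theorem \ref{thm:LP}(ii) if $|I|=1$, and follows from
$\ell^q\subset\ell^1$ if $|I|\ge2$. By dominated convergence,
$\sum_{|j|\le N}T_{\sigma_j}(f_1,\dots,f_m)$ tends pointwise to
$T_\sigma(f_1,\dots,f_m)$. In view of Fatou's lemma, \eqref{eq:sum}, and
\eqref{eq:pointwise}, it is enough to prove that
\begin{equation}\label{eq:goal}
\norm{\{W_j\}}_{L^p(\ell^q)}\lesssim1,\quad\text{where}\quad
W_j=\prod_{k=1}^mU_{k,j},\quad U_{k,j}=\big(\nu_j*|F^I_{k,j}|^{t_k}\big)^{1/t_k}.
\end{equation}

\smallskip
\emph{Step 2: estimating the factors.}
Let $q_k=2$ for $k\in I$ and $q_k=\infty$ for $k\notin I$, so that
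$\sum_k1/q_k=1/q$. If $p_k<\infty$, then \eqref{eq:small} allows us to use Lemma
\ref{lem:vv} with the exponents $p_k/t_k$ and $q_k/t_k$. Together with Theorem
\ref{thm:LP}(i), it gives
\begin{equation}\label{eq:factor}
\norm{\{U_{k,j}\}_j}_{L^{p_k}(\ell^{q_k})}
\lesssim\norm{\{F^I_{k,j}\}_j}_{L^{p_k}(\ell^{q_k})}\lesssim1 .
\end{equation}
If $p_k=\infty$ and $k\notin I$, then \eqref{eq:factor} is obvious. So unless
$p_k=\infty$ for some $k\in I$, H\"older's inequality already yields
\eqref{eq:goal}.

\smallskip
\emph{Step 3: bounded functions at high frequency.}
For each $k\in I$ with $p_k=\infty$, we have
$U_{k,j}^2\lesssim\nu_j*|\Delta_jf_k|^2$, since $t_k<2$. Apply Lemma
\ref{lem:sets} to each of these $f_k$, and let $E_j$ be the intersection of the
resulting sets at scale $j$. Then $|B\cap E_j|\ge|B|/2$ for every ball $B$ of
radius $2^{-j}$, and now
\[
\norm{\{\chi_{E_j}U_{k,j}\}_j}_{L^{p_k}(\ell^{q_k})}\lesssim1
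\qquad\text{for all }1\le k\le m.
\]
By H\"older's inequality, $\norm{\{\chi_{E_j}W_j\}}_{L^p(\ell^q)}\lesssim1$.

To remove the sets $E_j$, let $\tau=\min(p,q)/2$. By \eqref{eq:w2}, we have
$W_j(x-y)\approx W_j(x)$ and $\nu_j(y)\gtrsim2^{jn}$ for $|y|\le2^{-j}$. For at
least half of these $y$, in measure, $x-y$ belongs to $E_j$. Thus
\[
W_j^\tau\lesssim\nu_j*\big(\chi_{E_j}W_j^\tau\big).
\]
Lemma \ref{lem:vv}, with the exponents $p/\tau$ and $q/\tau$, gives
$\norm{\{W_j\}}_{L^p(\ell^q)}\lesssim\norm{\{\chi_{E_j}W_j\}}_{L^p(\ell^q)}\lesssim1$.
This proves \eqref{eq:goal}, and with it \eqref{eq:bound}. \qed

\begin{rem}
The argument also extends $T_\sigma$ to all of
$H^{p_1}\times\cdots\times H^{p_m}$, even if some $p_k=\infty$. For arbitrary
$f_k\in H^{p_k}$ the functions $F^I_{k,j}$ are bounded, so \eqref{eq:kernel}
defines $G^I_j$. The statements about $G_j^I$ in Step 1 persist, as one sees by
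multiplying each $F^I_{k,j}$ by $\eta(\delta\,\cdot)$ and letting $\delta\to0$.
Steps 2 and 3 are unchanged. Since $p$ and $q$ are finite, \eqref{eq:goal} shows
that the tails of $\{W_j\}$ tend to zero in $L^p(\ell^q)$. Hence
$\sum_j\sum_IG^I_j$ converges in $L^p$, and its sum obeys \eqref{eq:bound}.
\end{rem}

\subsection{The second part: optimality}
Now suppose that $s_1,\dots,s_m>0$ and that \eqref{eq:bound} holds. Fix
$v\in\R^n$ with $|v|=m^{-1/2}$. For small $\delta>0$, the function
$\phi=2|\eta(\delta\,\cdot)|^2$ is nonnegative, is at least $1$ on $\{|x|\le3\}$,
and has spectrum in $\{|\xi|\le|v|/4\}$. Fix such a $\delta$. Given $R\ge1$ and
a nonempty set $J\subset\{1,\dots,m\}$, define
\[
K(z)=\Big(\int_{|y|\le R}\prod_{k\in J}\phi(z_k-y)\,dy\Big)\prod_{k\notin J}\phi(z_k),
\qquad \sigma(\xi)=\widehat K(\xi_1-v,\dots,\xi_m-v).
\]

The symbol $\sigma$ is supported in $\{3/4\le|\xi|\le5/4\}$, so only $|j|\le1$
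contribute to $A(\sigma)$. Since $\omega(z+z')\lesssim\omega(z)\omega(z')$ and
$\psi$ is a Schwartz function, Young's inequality gives
$A(\sigma)\lesssim\norm{\omega K}_{L^2}$. Let $\widetilde K$ be defined like $K$,
with $\jb{\cdot}^{\max_ks_k}\phi$ in place of $\phi$. Then
$\omega K\lesssim R^{\sum_{k\in J}s_k}\widetilde K$, while
$\Vert\widetilde K\Vert_{L^\infty}\lesssim1$ and
$\Vert\widetilde K\Vert_{L^1}\lesssim R^n$. Consequently,
\begin{equation}\label{eq:Asigma}
A(\sigma)\lesssim R^{\,n/2+\sum_{k\in J}s_k}.
\end{equation}

We test $T_\sigma$ on $f_k(x)=e^{2\pi iv\cdot x}\phi(x/R_k)$, where $R_k\ge1$.
These functions have spectra in a fixed annulus, so
$\norm{f_k}_{H^{p_k}}\lesssim R_k^{n/p_k}$, by Theorem \ref{thm:LP}(ii) if
$p_k<\infty$ and trivially otherwise. For $a\ge1$ let $h_a=\phi*\phi(\cdot/a)$.
Then $h_a\ge0$ everywhere, $h_a\gtrsim1$ on $\{|x|\le2a\}$, and
\[
|T_\sigma(f_1,\dots,f_m)(x)|
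=\Big(\int_{|y|\le R}\prod_{k\in J}h_{R_k}(x-y)\,dy\Big)\prod_{k\notin J}h_{R_k}(x).
\]

First take $R_k=1$ for $k\in J$ and $R_k=R$ for $k\notin J$. The last expression
is $\gtrsim1$ for $|x|\le R$, so \eqref{eq:bound} and \eqref{eq:Asigma} give
\[
R^{n/p}\lesssim R^{\,n/2+\sum_{k\in J}s_k+\sum_{k\notin J}n/p_k}.
\]
Letting $R\to\infty$, we obtain $\sum_{k\in J}(s_k/n-1/p_k)\ge-1/2$.

Next take $J=\{k\}$ and $R_1=\cdots=R_m=R$. The same expression is now
$\gtrsim R^n$ for $|x|\le R$. Hence $R^{n+n/p}\lesssim R^{n/2+s_k+n/p}$, which
forces $s_k\ge n/2$. \qed

\section{Proofs of the three key lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Let $w=|\omega K|^2$. Let $w_k$ be its $k$th marginal, that is, the function of
$z_k$ obtained by integrating $w$ in all the other variables. Define
\[
\mu(x)=\jb x^{-\eps}\sum_{k=1}^mw_k(x),\qquad \nu=\rho+\rho*\mu .
\]
We have $\int\jb x^\eps\mu\le m$, $\int\jb x^\eps\rho<\infty$, and
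$|\nabla\rho|\le(n+2\eps)\rho$. As $\jb{x+y}\le2\jb x\jb y$, it follows that
$\nu$ is admissible.

Put $g_k=|F_k|^{t_k}$. The relations \eqref{eq:exp} say that
\[
\jb x^{-2s_k}|F_k(x)|^2
=\big(\jb x^{-\eps}g_k(x)\big)^{\theta_k}\big(\rho(x)g_k(x)\big)^{b_k}.
\]
Since $|K|=w^{1/2}/\omega$, the Cauchy--Schwarz inequality gives
\begin{multline}\label{eq:CS}
\Big(\int_{\R^{mn}}|K(z)|\prod_{k=1}^m|F_k(z_k)|\,dz\Big)^2\\
\le\Big(\int_{\R^{mn}}\prod_{k=1}^m\big(\jb{z_k}^{-\eps}g_k(z_k)\big)^{\theta_k}w(z)\,dz\Big)
\prod_{k=1}^m\int_{\R^n}(\rho g_k)^{b_k}.
\end{multline}
To the first integral on the right we apply H\"older's inequality for the measure
$w\,dz$, with the exponents $1/\theta_k$. Then we use $g_k\lesssim\rho*g_k$ from
Lemma \ref{lem:band}, and the fact that $\rho$ is even. This bounds the integral
by
\[
\prod_{k=1}^m\Big(\int g_k\,\mu\Big)^{\theta_k}
\lesssim\prod_{k=1}^m\Big(\int g_k\,(\rho*\mu)\Big)^{\theta_k}
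\le\prod_{k=1}^m\Big(\int g_k\,\nu\Big)^{\theta_k}.
\]
For the other integrals, $b_k>1$ and Lemma \ref{lem:band} give
\[
\int(\rho g_k)^{b_k}\le\norm{\rho g_k}_{L^\infty}^{b_k-1}\norm{\rho g_k}_{L^1}
\lesssim\Big(\int g_k\,\nu\Big)^{b_k}.
\]
Since $\theta_k+b_k=2/t_k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vv}]
By monotone convergence we may assume that $j$ ranges over a finite set. Let $X$
be the space $\ell^q$ on this set, and let $\mathcal K(x)$ be the diagonal
operator with entries $\nu_j(x)$. Convolution with $\mathcal K$ is bounded on
$L^q(\ell^q)$, because $\norm{\nu_j}_{L^1}\lesssim1$. Moreover, by \eqref{eq:w1},
\[
\sum_j\int_{|x|>2|y|}|\nu_j(x-y)-\nu_j(x)|\,dx
\lesssim\sum_{j\in\Z}\min\big(2^j|y|,(2^j|y|)^{-\eps}\big)\lesssim1 .
\]
Thus Theorem \ref{thm:CZ} applies, with a constant independent of the finite set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sets}]
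Write $V_j=\nu_j*|\Delta_jf|^2$, and let $B$ be a ball of radius $2^{-l}$.
Splitting $\nu_j(y)$ at $|y|=2^{-l}$ and using \eqref{eq:w1}, we find
\[
\int_BV_j\lesssim\int_{2B}|\Delta_jf|^2+2^{-\eps(j-l)}|B|,\qquad j\ge l.
\]
By \eqref{eq:carleson}, there is a constant $C_1$, independent of $B$ and $l$,
such that $\int_B\sum_{j\ge l}V_j\le C_1|B|$. Set
\[
E_l=\Big\{x:\ \sum_{j\ge l}V_j(x)\le2mC_1\Big\}.
\]
Chebyshev's inequality gives $|B\setminus E_l|\le|B|/(2m)$. Finally, fix $x$ and
$N$. If $l$ is the least integer with $l\ge-N$ and $x\in E_l$, then
\[
\sum_{j\ge-N}\chi_{E_j}(x)V_j(x)\le\sum_{j\ge l}V_j(x)\le2mC_1 .
\]
If there is no such $l$, the left side is zero. Now let $N\to\infty$.
\end{proof}

\section{Sobolev spaces based on $L^r$}\label{sec:Lr}

The $L^2$ norm of the kernel entered the proof only through \eqref{eq:CS}, where
H\"older's inequality serves equally well. This gives the following result, in
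which $1/r+1/r'=1$ and $K_j=(\sigma(2^j\cdot)\widehat\psi\,)^\vee$ as before.

\begin{thm}\label{thm:Lr}
Let $p_1,\dots,p_m,p$ be as in Theorem \ref{thm:main}, and let $1<r\le2$. Assume
that $\min_ks_k>n/r$ and that $\sum_{k\in J}(s_k/n-1/p_k)>-1/r'$ for all nonempty
$J\subset\{1,\dots,m\}$. Then \eqref{eq:bound} holds with
$\sup_j\norm{\omega K_j}_{L^{r'}}$ in place of $A(\sigma)$.
\end{thm}

By the Hausdorff--Young inequality, $\norm{\omega K_j}_{L^{r'}}$ is controlled by
the $L^r$-based product Sobolev norm of $\sigma(2^j\cdot)\widehat\psi$. So Theorem
\ref{thm:Lr} contains the sufficiency part of the theorem of Grafakos and Park
\cite[Theorem 1.1]{GP}.

\begin{proof}
Choose $\theta_k>0$ with $\sum_k\theta_k=1$ and $1/p_k<s_k/n+\theta_k/r'$, and
replace \eqref{eq:exp} by
\[
s_k=\frac{\eps\theta_k}{r'}+\frac{(n+2\eps)b_k}r,\qquad
\frac1{t_k}=\frac{\theta_k}{r'}+\frac{b_k}r .
\]
For small $\eps$, \eqref{eq:small} holds again. If
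$\norm{\omega K}_{L^{r'}}\le1$, put $w=|\omega K|^{r'}$ and $g_k=|F_k|^{t_k}$.
Then
\[
|K(z)|\prod_k|F_k(z_k)|
=\Big(w(z)\prod_k\big(\jb{z_k}^{-\eps}g_k(z_k)\big)^{\theta_k}\Big)^{1/r'}
\Big(\prod_k(\rho g_k)(z_k)^{b_k}\Big)^{1/r}.
\]
H\"older's inequality leads to the same integrals as in \eqref{eq:CS}, so the
conclusion of Lemma \ref{lem:dom} holds for $K$. Section \ref{sub:suff} now
applies without change.
\end{proof}

\end{document}
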